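\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\hat H_q}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathbf T}
\newcommand{\M}{\mathcal M}
\newcommand{\jj}{\mathbf j}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\mathfrak p}
\newcommand{\tp}{\widetilde{\mathfrak p}}
\newcommand{\tZ}{\widetilde Z}

\begin{document}
\title{\bf Delsarte cliques, two projections, and a\\ double affine Hecke algebra of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a $Q$-polynomial distance-regular graph of $q$-Racah type, with a Delsarte clique $C$ and a vertex $x\in C$. J.-H.~Lee showed that the functions of the distances to $x$ and to $C$ form a module $\W$ for the universal double affine Hecke algebra of type $(C_1^\vee,C_1)$. Three elements of this algebra act, up to affine transformation, as the adjacency matrix and the two dual adjacency matrices. We give a short proof of this theorem, with all its constants. The module is built from one diagonal matrix and two averaging operators $\p,\tp$. The quadratic relations reduce to statements about averages, and the adjacency matrix is an affine function of $(\p-\tp)^2$. No intersection numbers are computed.
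\end{abstract}

\section{Introduction}

Our subject is a theorem of Lee \cite{Lee} that joins distance-regular graphs to double affine Hecke algebras. We begin with a few words on each side.

\medskip\noindent
A vertex $x$ of a $Q$-polynomial distance-regular graph $\Ga$ determines a dual adjacency matrix $A^*$. Together with the adjacency matrix $A$, it generates the Terwilliger algebra \cite{T92}, and the two matrices act as a Leonard pair \cite{T01} on the functions of the distance to $x$. Suzuki \cite{Suzuki} replaced the vertex by a set of vertices. For a Delsarte clique $C$ this gives a second dual adjacency matrix $\wt A^*$. When $x\in C$, the matrices $A,A^*,\wt A^*$ generate an algebra $\T$, which acts on the space $\W$ of functions of the distances to $x$ and to $C$.

\medskip\noindent
The double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$ is due to Sahi \cite{Sahi}. Terwilliger \cite{T13} introduced its universal version $\Hq$, which has four invertible generators $t_0,t_1,t_2,t_3$. For $\Ga$ of $q$-Racah type, Lee \cite[Theorem 12.1]{Lee} found an action of $\Hq$ on $\W$ under which, up to explicit affine transformations,
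\begin{itemize}
\item[(i)] $t_0t_1+(t_0t_1)^{-1}$, $\ t_3t_0+(t_3t_0)^{-1}$, $\ t_1t_2+(t_1t_2)^{-1}$ act as $A$, $\wt A^*$, $A^*$;
\item[(ii)] $t_0$, $t_1$ act as the orthogonal projections $\tp$, $\p$ onto the functions of the distance to $C$ and to $x$, respectively.
\end{itemize}
Lee writes down a matrix for each generator and checks the relations. He also computes the intersection numbers of the two distance partitions and the five-diagonal matrix of $A$ on $\W$. He then multiplies out $t_0t_1$ and its inverse, and compares entries. The module is used in \cite{Lee17} to study nonsymmetric $q$-Racah polynomials, and analogues for the dual polar and Grassmann graphs appear in \cite{LT,Lee20}. Nomura and Terwilliger \cite{NT} characterize the pairs of Leonard pairs that come from $\Hq$-modules. Tsujimoto, Vinet and Zhedanov \cite{TVZ} express the generators through block diagonal involutions and solve for the entries.

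\medskip\noindent
In the proof given here, (ii) serves as the definition of $t_0,t_1$, and $t_2,t_3$ are defined by making $t_3t_0$ diagonal. Three observations then suffice.
\begin{itemize}
\item On $\W$ we have $(\p-\tp)^2=(\theta_0I-A)/(\theta_0-\theta_d)$, where $\theta_0,\theta_d$ are the extreme eigenvalues of $A$. This needs to be checked on only two vectors.
\item The quadratic relation for $t_3$ (resp.\ $t_2$) says that a certain function has the same average on all spheres around $C$ (resp.\ $x$). For $t_3$ this is a restatement of the formulas for the split sequences.
\item For $t_2$ the average is an affine function of the dual eigenvalue, so it is enough to compare the first sphere with the last.
\end{itemize}

\noindent
The space $\W$, the projections, the parameters $k_n$ and the eigenvalues of $t_3t_0$ are all Lee's, but we assume none of his results. Lemmas \ref{lem:sigma}, \ref{lem:C} and \ref{lem:W} are known, and are reproved here. The role of $(\p-\tp)^2$ for a pair of projections is classical \cite{Davis,Halmos}; its counterpart in $\Hq$ is that $t_0t_1+(t_0t_1)^{-1}$ commutes with $t_0$ and $t_1$ \cite{IT}. The splitting of a module into blocks of size at most two is common to \cite{Lee,NT,TVZ}.

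\medskip\noindent
There are two parts. Part I concerns the graph: Section \ref{sec:pre} fixes the hypotheses, Section \ref{sec:W} constructs $\W$, and Section \ref{sec:p} treats the projections. Part II concerns the algebra: Section \ref{sec:H} recalls $\Hq$ and proves a lemma on averages, Section \ref{sec:action} constructs the action, and Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. The Appendix derives Lee's matrices from our definition, which shows that the two actions are equal.

\bigskip\bigskip
\noindent{\Large\bf Part I: Distance-Regular Graphs and Delsarte Cliques}

\section{Preliminaries: graphs of $q$-Racah type}\label{sec:pre}

For the standard facts in this section see \cite{BCN,T92}. Let $\Ga$ be a distance-regular graph with vertex set $X$, distance function $\partial$ and diameter $d\ge3$. Give $\C^X$ the usual Hermitian inner product. Write $\hat Y$ for the characteristic vector of $Y\subseteq X$, write $\hat y$ when $Y=\{y\}$, and put $\jj=\hat X$. The distance matrices $A_0,\dots,A_d$ form a basis of the algebra $\M$ generated by $A=A_1$. So do the orthogonal projections $E_0,\dots,E_d$ onto the eigenspaces of $A$, which belong to the eigenvalues $\theta_0>\dots>\theta_d$. Here $\theta_0$ is the valency, $E_0$ has image $\C\jj$, and $\theta_d<0$. As in \cite{Lee}, we assume that $\Ga$ is $Q$-polynomial for this ordering.

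\medskip\noindent
Fix a \emph{Delsarte clique} $C$, that is, a clique of size $1-\theta_0/\theta_d$, and fix $x\in C$. Let $\Ga_i$ be the set of vertices at distance $i$ from $x$. The \emph{dual adjacency matrices} $A^*$ and $\wt A^*$, with respect to $x$ and to $C$, are the diagonal matrices determined by
\begin{equation}\label{eq:dual}
A^*\jj=|X|\,E_1\hat x,\qquad\qquad \wt A^*\jj=|X|\,|C|^{-1}E_1\hat C .
\end{equation}
The diagonal of $A^*$ has a constant value $\theta_i^*$ on $\Ga_i$, and $\theta^*_0,\dots,\theta^*_d$ are distinct.

\medskip\noindent
The \emph{primary module} $\M\hat x$ has the basis $\hat\Ga_i=A_i\hat x$ $(0\le i\le d)$, and $A,A^*$ act on it as a Leonard pair. By \cite[Theorem 3.2]{T01} it has bases $\{u_i\}_{i=0}^d$ and $\{u'_i\}_{i=0}^d$ such that
\begin{equation}\label{eq:split}
\begin{aligned}
(A-\theta_iI)u_i&=u_{i+1}, &\qquad (A^*-\theta^*_iI)u_i&=\varphi_iu_{i-1},\\
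(A-\theta_{d-i}I)u'_i&=u'_{i+1}, & (A^*-\theta^*_iI)u'_i&=\phi_iu'_{i-1},
\end{aligned}
\end{equation}
where terms with index $-1$ or $d+1$ are zero. These equations define the \emph{split sequences} $\{\varphi_i\}_{i=1}^d$ and $\{\phi_i\}_{i=1}^d$, whose terms are nonzero.

\medskip\noindent
We assume throughout that $\Ga$ has \emph{$q$-Racah type} \cite[Example 5.3]{T05}. Thus
\begin{align}
\theta_i&=\theta_0+h(1-q^i)(1-sq^{i+1})q^{-i},\label{eq:th}\\
\theta^*_i&=\theta^*_0+h^*(1-q^i)(1-s^*q^{i+1})q^{-i},\label{eq:ths}\\
\varphi_i&=hh^*q^{1-2i}(1-q^i)(1-q^{i-d-1})(1-r_1q^i)(1-r_2q^i),\label{eq:vphi}\\
\phi_i&=hh^*q^{1-2i}(1-q^i)(1-q^{i-d-1})(r_1-s^*q^i)(r_2-s^*q^i)/s^*\label{eq:phi}
\end{align}
for nonzero complex numbers $q,h,h^*,s,s^*,r_1,r_2$ with $r_1r_2=ss^*q^{d+1}$ and
\begin{equation}\label{eq:nondeg}
q^i\ne1\quad(1\le i\le d),\qquad\qquad sq^i\ne1,\quad s^*q^i\ne1\quad(2\le i\le 2d).
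\end{equation}
Choose square roots of $q,s,s^*,r_1,r_2$ with $r_1^{1/2}r_2^{1/2}=s^{1/2}s^{*1/2}q^{(d+1)/2}$. The square root of a monomial will mean the corresponding monomial in these roots.

\medskip\noindent
Write $E_d=\sum_{i=0}^d\sigma_iA_i$. The next lemma is due to Terwilliger \cite[Section 10]{T05}; the ratios $\varphi_i/\phi_i$ are studied further in \cite{LPS}.

\begin{lemma}\label{lem:sigma}
Each $\sigma_i$ is nonzero, and $\sigma_i\varphi_i=\sigma_{i-1}\phi_i$ for $1\le i\le d$.
\end{lemma}
\begin{proof}
By \eqref{eq:split} we may scale the bases so that $u_0=u'_0=\hat x$. Each of $u_i,u_i'$ is then the image of $\hat x$ under a monic polynomial of degree $i$ in $A$. So at $y\in\Ga_i$ both have the entry $(A^i)_{yx}\ne0$. The product $\prod_{j>i}(A^*-\theta^*_jI)$ sends $u_d$ to $\varphi_{i+1}\cdots\varphi_d\,u_i$ and $u'_d$ to $\phi_{i+1}\cdots\phi_d\,u'_i$. It also multiplies $y$-entries by a nonzero scalar. Hence
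\[
\frac{(u_d)_y}{(u'_d)_y}=\frac{\varphi_{i+1}\cdots\varphi_d}{\phi_{i+1}\cdots\phi_d}.
\]
By \eqref{eq:split}, $u_d$ and $u'_d$ are nonzero multiples of $E_d\hat x$ and $\jj$. So the left side is $\sigma_i$ times a nonzero constant independent of $i$.
\end{proof}

\section{The clique $C$ and the subspace $\W$}\label{sec:W}

Let $C_i$ be the set of vertices at distance $i$ from $C$. For the following lemma compare \cite[Section 13.7]{Godsil} and \cite[Section 4]{Lee}.

\begin{lemma}\label{lem:C}
We have $E_d\hat C=0$ and $C_d=\emptyset$. The vectors $\hat C_0,\dots,\hat C_{d-1}$ form a basis of $\M\hat C$.
\end{lemma}
\begin{proof}
A diagonal entry of $AE_d=\theta_dE_d$ gives $\theta_0\sigma_1=\theta_d\sigma_0$. Since $|C|-1=-\theta_0/\theta_d$,
\[
\|E_d\hat C\|^2=|C|\bigl(\sigma_0+(|C|-1)\sigma_1\bigr)=0 .
\]
At a vertex of $C_d$ the entry of $E_d\hat C$ would be $|C|\sigma_d\neq0$, so $C_d$ is empty. Hence $\Ga_d\subseteq C_{d-1}$, and a shortest path from a vertex of $\Ga_d$ to $C$ meets each of $C_0,\dots,C_{d-1}$.

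Let $y\in C_i$, and let $N_i\ge1$ be the number of vertices of $C$ at distance $i$ from $y$. The other vertices of $C$ are at distance $i+1$. The $y$-entry of $E_d\hat C=0$ reads $N_i(\sigma_{i+1}-\sigma_i)=|C|\sigma_{i+1}$. The right side is nonzero, so $N_i$ does not depend on $y$. Therefore
\[
A_i\hat C=N_i\hat C_i+(|C|-N_{i-1})\hat C_{i-1}\qquad(0\le i\le d),
\]
with the terms in $\hat C_{-1}$ and $\hat C_d$ omitted. This system is triangular, and the last claim follows.
\end{proof}

\noindent
For $0\le i\le d-1$ define the \emph{cells} $C_i^-=C_i\cap\Ga_i$ and $C_i^+=C_i\cap\Ga_{i+1}$. Since $C$ is a clique containing $x$,
\begin{equation}\label{eq:cells}
C_i=C_i^-\cup C_i^+,\qquad \Ga_0=C_0^-,\qquad \Ga_i=C_{i-1}^+\cup C_i^-\ \ (1\le i\le d-1),\qquad \Ga_d=C_{d-1}^+ .
\end{equation}
Let $\W$ be the span of the vectors $\hat C_i^\pm$. Let $\T$ be the algebra generated by $A,A^*,\wt A^*$.

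\begin{lemma}\label{lem:W}
For $0\le i\le d-1$,
\begin{equation}\label{eq:ratio}
|C_i^-|\,\varphi_{i+1}+|C_i^+|\,\phi_{i+1}=0 .
\end{equation}
The $2d$ cells are nonempty. Moreover $\W=\M\hat x+\M\hat C$, and $\W$ is a $\T$-module.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:C}, $E_d\hat C_i\in\M E_d\hat C=0$. The $x$-entry gives $|C_i^-|\sigma_i+|C_i^+|\sigma_{i+1}=0$, which is \eqref{eq:ratio} by Lemma \ref{lem:sigma}. As $C_i\neq\emptyset$ and $\varphi_{i+1}\phi_{i+1}\ne0$, neither cell is empty.

By \eqref{eq:cells}, the space $\M\hat x+\M\hat C$ lies in $\W$. In the list $\hat C_0^-,\hat C_0^+,\hat C_1^-,\dots,\hat C_{d-1}^+$, it contains the first term and the sum of any two consecutive terms. So it equals $\W$, and $\W$ is $A$-invariant. By \eqref{eq:dual} the diagonals of $A^*,\wt A^*$ lie in $\W$. They are thus constant on cells, so $A^*,\wt A^*$ preserve $\W$.
\end{proof}

\section{The projections $\p$ and $\tp$}\label{sec:p}

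Let $\p$ and $\tp$ be the orthogonal projections of $\W$ onto $\M\hat x$ and $\M\hat C$. Thus $\p$ replaces a vector by its average on each $\Ga_i$, and $\tp$ does the same on each $C_i$. Both commute with $\M$, because their images are invariant under the Hermitian matrix $A$.

\begin{lemma}\label{lem:angle}
On $\W$,
\[
(\p-\tp)^2=\frac{\theta_0I-A}{\theta_0-\theta_d}.
\]
\end{lemma}
\begin{proof}
Put $R=|C|^{-1}(I-A/\theta_d)=(A-\theta_dI)/(\theta_0-\theta_d)$. Averaging gives
\[
\tp\,\hat x=|C|^{-1}\hat C,\qquad\qquad \p\,\hat C=\hat x+\frac{|C|-1}{\theta_0}A\hat x=|C|\,R\hat x .
\]
Hence $\p\tp\,\hat x=R\hat x$ and $\tp\p\,\hat C=R\hat C$. Using $\p\hat x=\hat x$ and $\tp\hat C=\hat C$, we see that $(\p-\tp)^2=\p+\tp-\p\tp-\tp\p$ agrees with $I-R$ on $\hat x$ and on $\hat C$. Both maps commute with $\M$, so they agree on $\M\hat x+\M\hat C=\W$.
\end{proof}

\bigskip\bigskip
\noindent{\Large\bf Part II: The Double Affine Hecke Algebra}

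\section{The algebra $\Hq$ and a lemma on averages}\label{sec:H}

\begin{definition}[\cite{T13}, in the normalization of \cite{Lee}]
The \emph{universal DAHA of type $(C_1^\vee,C_1)$} is the $\C$-algebra $\Hq$ with invertible generators $t_0,t_1,t_2,t_3$, subject to the conditions that each $t_n+t_n^{-1}$ is central and $t_0t_1t_2t_3=q^{-1/2}$. In $\Hq$ put
\[
\mathbf A=t_0t_1+(t_0t_1)^{-1},\qquad \mathbf B=t_3t_0+(t_3t_0)^{-1},\qquad \mathbf B^\dagger=t_1t_2+(t_1t_2)^{-1}.
\]
\end{definition}

\noindent
The next lemma is our means of checking the centrality conditions. By the \emph{average} of a diagonal matrix $F$ over $Y\subseteq X$ we mean $|Y|^{-1}\sum_{y\in Y}F_{yy}$.

\begin{lemma}\label{lem:avg}
Let $Y$ be one of the sets $\Ga_i$, $C_i$, and let $U$ be the span of the characteristic vectors of its one or two cells. Let $P$ be the orthogonal projection of $U$ onto $\C\hat Y$, and put $t=kP+k^{-1}(I-P)$ with $k\ne0$. Let $D$ be an invertible diagonal matrix that is constant on cells. If $Y$ has two cells, assume that the values of $D$ on them are reciprocal. Then on $U$,
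\[
Dt^{-1}+(Dt^{-1})^{-1}=t^{-1}D+(t^{-1}D)^{-1}=\kappa I,
\]
where $\kappa$ is the average of $k^{-1}D+kD^{-1}$ over $Y$.
\end{lemma}
\begin{proof}
If $\dim U=2$ then $t$ and $D$ have determinant $1$ on $U$. So $Dt^{-1}+tD^{-1}$ is a scalar $\kappa$, by the Cayley--Hamilton theorem. If $\dim U=1$ it is a scalar trivially. Conjugation by $t$ gives the statement about $t^{-1}D$. Since $t\hat Y=k\hat Y$ and $Pt=kP$,
\[
\kappa\hat Y=P(Dt^{-1}+tD^{-1})\hat Y=P(k^{-1}D+kD^{-1})\hat Y. \qedhere
\]
\end{proof}

\section{Constructing the $\Hq$-module $\W$}\label{sec:action}

Following \cite{Lee}, put
\[
k_0=\sqrt{r_1r_2/s^*},\qquad k_1=q^{-d/2},\qquad k_2=\sqrt{s^*q^{d+1}},\qquad k_3=\sqrt{r_2/r_1},
\]
\[
\wt s^{\,*}=s^*q,\qquad\qquad \wt h^*=\frac{s^*q^{-1}-r_1r_2}{s^*-r_1r_2}\,h^*=\frac{k_0^2-q^{-1}}{k_0^2-1}\,h^* .
\]
Since $k_0^2=sq^{d+1}$, line \eqref{eq:nondeg} shows that $k_0^2\ne1$, $k_1^2\ne1$ and $\wt h^*\ne0$. Abbreviate $\kappa_n=k_n+k_n^{-1}$ and $\delta_n=k_n-k_n^{-1}$.

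\medskip\noindent
Put $z_i=q^i\sqrt{s^*q}$ and $\wt z_i=q^{i+1}\sqrt{s^*}$. Define diagonal matrices $Z,\tZ$ by their values on the cells:
\begin{equation}\label{eq:Z}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & C_i^- & C_i^+\\ \hline
Z & z_i & z_{i+1}^{-1}\\
\tZ & \wt z_i^{\,-1} & \wt z_i
\end{array}
\end{equation}
Then $Z\tZ=q^{-1/2}I$. The values of $\tZ$ on the two cells of $C_i$ are reciprocal, and so are those of $Z$ on the two cells of $\Ga_i$ $(1\le i\le d-1)$. On each $\Ga_i$ $(0\le i\le d)$ the matrix $Z+Z^{-1}$ has the value $z_i+z_i^{-1}$, so \eqref{eq:ths} says that
\begin{equation}\label{eq:As}
A^*=(\theta_0^*-h^*-h^*s^*q)I+h^*\sqrt{s^*q}\,(Z+Z^{-1}).
\end{equation}

\begin{lemma}\label{lem:t3}
The average of $k_0^{-1}\tZ+k_0\tZ^{-1}$ over each $C_i$ is $\kappa_3$.
\end{lemma}
\begin{proof}
Write $z=\wt z_i$, and note that $\kappa_3k_0z=(r_1+r_2)q^{i+1}$. The values of $k_0z\,(k_0^{-1}\tZ+k_0\tZ^{-1}-\kappa_3I)$ on $C_i^-$ and $C_i^+$ are, respectively,
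\begin{align*}
1+k_0^2z^2-\kappa_3k_0z&=(1-r_1q^{i+1})(1-r_2q^{i+1}),\\
z^2+k_0^2-\kappa_3k_0z&=(r_1-s^*q^{i+1})(r_2-s^*q^{i+1})/s^* .
\end{align*}
By \eqref{eq:vphi} and \eqref{eq:phi} this pair is proportional to $(\varphi_{i+1},\phi_{i+1})$. So the average is zero by \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:tAs}
The matrix $\wt A^*$ is constant on each $C_i$. If $\wt\theta^*_0$ is its value on $C$, then
\begin{equation}\label{eq:tAs}
\wt A^*=(\wt\theta_0^*-\wt h^*-\wt h^*\wt s^{\,*}q)I+\wt h^*\sqrt{\wt s^{\,*}q}\,(\tZ+\tZ^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:dual}, $\wt A^*\jj=|X|E_1\tp\,\hat x=\tp A^*\jj$. So the value of $\wt A^*$ on $C_i$ is the average of $A^*$ over $C_i$. Now
\[
Z+Z^{-1}=q^{1/2}\tZ+q^{-1/2}\tZ^{-1}=\alpha\,(\tZ+\tZ^{-1})+\beta\,(k_0^{-1}\tZ+k_0\tZ^{-1}),
\]
where $\alpha=(q^{1/2}k_0-q^{-1/2}k_0^{-1})/\delta_0$ and $\beta=(q^{-1/2}-q^{1/2})/\delta_0$. On the right, the first term is constant on each $C_i$, and the second has average $\beta\kappa_3$ by Lemma \ref{lem:t3}. Averaging \eqref{eq:As} therefore gives
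\[
\wt A^*=\gamma I+\alpha h^*\sqrt{s^*q}\,(\tZ+\tZ^{-1})
\]
for a scalar $\gamma$. Here $\alpha h^*\sqrt{s^*q}=\wt h^*q\sqrt{s^*}=\wt h^*\sqrt{\wt s^{\,*}q}$. Evaluating on $C$, where $\wt z_0=\sqrt{\wt s^{\,*}q}$, we get $\wt\theta_0^*=\gamma+\wt h^*(1+\wt s^{\,*}q)$.
\end{proof}

\noindent
We have $\tZ+\tZ^{-1}=q^{1/2}Z+q^{-1/2}Z^{-1}$, and $q\ne1$, $h^*\wt h^*\neq0$. So \eqref{eq:As} and \eqref{eq:tAs} imply
\begin{equation}\label{eq:span}
Z,\ Z^{-1}\in\operatorname{Span}\{I,A^*,\wt A^*\}.
\end{equation}

\begin{lemma}\label{lem:t2}
The average of $F=k_1^{-1}Z+k_1Z^{-1}$ over each $\Ga_i$ is $\kappa_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:span} and \eqref{eq:dual}, $F\jj\in\C\jj+E_1\W$. Since $\p$ fixes $\jj$ and commutes with $E_1$,
\[
\p F\jj\in\C\jj+E_1\M\hat x=\C\jj+\C A^*\jj .
\]
So there are scalars $\lambda,\mu$ such that the average of $F$ over $\Ga_i$ is $\lambda+\mu\theta_i^*$ for all $i$. The sets $\Ga_0$ and $\Ga_d$ are single cells, on which $Z$ has the values $z_0=k_1k_2$ and $z_d^{-1}=k_1/k_2$. On both of them $F$ has the value $\kappa_2$. As $\theta_0^*\ne\theta_d^*$, we conclude that $\mu=0$ and $\lambda=\kappa_2$.
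\end{proof}

\begin{proposition}\label{prop:module}
The formulas
\begin{equation}\label{eq:t}
t_0=k_0\tp+k_0^{-1}(I-\tp),\qquad t_1=k_1\p+k_1^{-1}(I-\p),\qquad t_2=t_1^{-1}Z,\qquad t_3=\tZ t_0^{-1}
\end{equation}
define an $\Hq$-module structure on $\W$, and $t_n+t_n^{-1}$ acts as $\kappa_nI$ for $0\le n\le3$.
\end{proposition}
\begin{proof}
The four maps are invertible, and $t_0t_1t_2t_3=t_0Z\tZ t_0^{-1}=q^{-1/2}I$. The equation $t_n+t_n^{-1}=\kappa_nI$ is clear for $n=0,1$. For $n=3$, apply Lemma \ref{lem:avg} to each $C_i$ with $D=\tZ$, $k=k_0$, and use Lemma \ref{lem:t3}. For $n=2$, apply it to each $\Ga_i$ with $D=Z$, $k=k_1$, and use Lemma \ref{lem:t2}.
\end{proof}

\section{Comparing the actions of $\Hq$ and $\T$}\label{sec:main}

We can now prove Lee's theorem \cite[Theorem 12.1]{Lee}.

\begin{theorem}\label{thm:main}
Give $\W$ the $\Hq$-module structure of Proposition \ref{prop:module}. Then each element in the left column below acts on $\W$ as the map beside it.
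\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c}
\text{Element of }\Hq & \text{Action on }\W\\ \hline\hline
\mathbf A & \dfrac{A-(\theta_0-h-hsq)I}{h\sqrt{sq}}\\
\mathbf B & \dfrac{\wt A^*-(\wt\theta^*_0-\wt h^*-\wt h^*\wt s^{\,*}q)I}{\wt h^*\sqrt{\wt s^{\,*}q}}\\
\mathbf B^\dagger & \dfrac{A^*-(\theta^*_0-h^*-h^*s^*q)I}{h^*\sqrt{s^*q}}\\
(t_0-k_0^{-1})/(k_0-k_0^{-1}) & \tp\\
(t_1-k_1^{-1})/(k_1-k_1^{-1}) & \p
\end{array}
\]
\end{theorem}
\begin{proof}
The last two rows hold by \eqref{eq:t}. Since $t_3t_0=\tZ$ and $t_1t_2=Z$ on $\W$, the second and third rows are \eqref{eq:tAs} and \eqref{eq:As}.

For the first row put $a=\sqrt{sq}$, so that $k_0k_1=a$ and $k_0/k_1=aq^d$. By \eqref{eq:th},
\[
\theta_0-\theta_d=ha\,(a+a^{-1}-aq^d-a^{-1}q^{-d})=ha\,\delta_0\delta_1 .
\]
By \eqref{eq:t} and Lemma \ref{lem:angle}, on $\W$ we have
\begin{align*}
\mathbf A&=(k_0^{-1}I+\delta_0\tp)(k_1^{-1}I+\delta_1\p)+(k_1I-\delta_1\p)(k_0I-\delta_0\tp)\\
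&=(a+a^{-1})I-\delta_0\delta_1(\p-\tp)^2\\
&=(a+a^{-1})I+\frac{A-\theta_0I}{ha}.
\end{align*}
This is the first row, because $ha(a+a^{-1})=h+hsq$.
\end{proof}

\begin{corollary}
The space $\W$ is irreducible both for $\T$ and for $\Hq$. Moreover, every map in the right column of the table is induced by an element of $\T$.
\end{corollary}
\begin{proof}
By \eqref{eq:nondeg} the $2d$ values $\wt z_i^{\,\pm1}$ are distinct, so $Z$ has distinct values on distinct cells. A nonzero $\T$-submodule of $\W$ is $Z$-invariant by \eqref{eq:span}, so it is spanned by the characteristic vectors of some of the cells. It is also $A$-invariant, so the union of these cells is closed under adjacency. Since $\Ga$ is connected, the submodule is $\W$. By Theorem \ref{thm:main} every $\Hq$-submodule is a $\T$-submodule. The last claim follows from Burnside's theorem, by which an irreducible complex matrix algebra is the full matrix algebra.
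\end{proof}

\section{Appendix}

The action in \cite[Proposition 11.10]{Lee} is defined by block diagonal matrices in the basis $\hat C_0^-,\hat C_0^+,\dots,\hat C_{d-1}^-,\hat C_{d-1}^+$. We check that \eqref{eq:t} gives the same matrices.

\medskip\noindent
Take a set $Y$ with two cells, in the notation of Lemma \ref{lem:avg}, and let $D=\operatorname{diag}(z^{-1},z)$ on $U$. We need the cases $(k,\ell,z)=(k_0,k_3,\wt z_i)$ for $Y=C_i$ and $(k,\ell,z)=(k_1,k_2,z_i)$ for $Y=\Ga_i$. In both, $z^2\ne1$ by \eqref{eq:nondeg}. The matrix of $(k-k^{-1})P$ has two equal rows $(f,g)$, with $f+g=k-k^{-1}$. Thus
\[
t=\begin{pmatrix}k^{-1}+f&g\\ f&k^{-1}+g\end{pmatrix},\qquad
t^{-1}=\begin{pmatrix}k^{-1}+g&-g\\ -f&k^{-1}+f\end{pmatrix}.
\]
By Proposition \ref{prop:module} the trace of $Dt^{-1}$ is $\ell+\ell^{-1}$. This is a second linear equation for $f,g$, and the solution is
\[
f=\frac{(z-k\ell)(z-k/\ell)}{k(1-z^2)},\qquad\qquad g=-\frac{(1-k\ell z)(1-kz/\ell)}{k(1-z^2)} .
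\]

\noindent
For $Y=C_i$ $(0\le i\le d-1)$ we have $k\ell=r_2/\sqrt{s^*}$ and $k/\ell=r_1/\sqrt{s^*}$. So
\[
f=\frac{(r_1-s^*q^{i+1})(r_2-s^*q^{i+1})}{\sqrt{s^*r_1r_2}\,(1-s^*q^{2i+2})},\qquad
g=-\sqrt{\frac{s^*}{r_1r_2}}\;\frac{(1-r_1q^{i+1})(1-r_2q^{i+1})}{1-s^*q^{2i+2}},
\]
and in the basis $\hat C_i^-,\hat C_i^+$,
\[
t_0=\begin{pmatrix}k_0^{-1}+f&g\\ f&k_0^{-1}+g\end{pmatrix},\qquad
t_3=\begin{pmatrix}(k_0^{-1}+g)/\wt z_i&-g/\wt z_i\\ -f\,\wt z_i&(k_0^{-1}+f)\,\wt z_i\end{pmatrix}.
\]

\noindent
For $Y=\Ga_i$ $(1\le i\le d-1)$ we have $k\ell=\sqrt{s^*q}$ and $k/\ell=q^{-d}/\sqrt{s^*q}$. So
\[
f=\frac{(1-q^i)(1-s^*q^{d+i+1})}{q^{d/2}(1-s^*q^{2i+1})},\qquad
g=\frac{q^{d/2}(q^{i-d}-1)(1-s^*q^{i+1})}{1-s^*q^{2i+1}},
\]
and in the basis $\hat C_{i-1}^+,\hat C_i^-$,
\[
t_1=\begin{pmatrix}k_1-g&g\\ f&k_1-f\end{pmatrix},\qquad
t_2=\begin{pmatrix}k_2^{-1}+e&-g\,z_i\\ -f/z_i&k_2-e\end{pmatrix},\qquad
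e=\frac{k_2(1-q^i)(1-q^{i-d})}{1-s^*q^{2i+1}} .
\]
For the diagonal of $t_2$, note that $(k_1^{-1}+g)/z_i$ and $k_2^{-1}+e$ both equal $(\kappa_2-\kappa_1z_i)/(1-z_i^2)$, and that the trace is $\kappa_2$. Finally, $(t_1,t_2)$ acts as $(k_1,k_2)$ on $\hat C_0^-$ and as $(k_1,k_2^{-1})$ on $\hat C_{d-1}^+$. These are the blocks of \cite[Definition 11.1]{Lee}.

\end{document}
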